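\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\coc}{^{\mathrm{coc}}}
\newcommand{\spn}{\mathord{\ulcorner}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\CAT}{\mathcal{C}\mathit{AT}}
\newcommand{\Tria}{\mathcal{T}\mathit{riaCAT}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{con}[equation]{Construction}

\title[Canonical triangulations and connecting morphisms]{Canonical triangulations and the universal connecting morphism}
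\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth proved that exact morphisms of strong stable derivators, and all natural transformations between them, respect the canonical triangulations. We give a short proof of this theorem, including its $2$-functoriality and uniqueness statements.

On cocartesian squares, evaluation at the initial vertex has a right adjoint. The connecting morphisms of the standard triangles come from the unit of this adjunction and so have a universal property. This property produces the exact structures and forces their coherence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Derived categories and stable homotopy categories are triangulated, and the functors between them that arise in practice are exact. Exactness involves a datum. Along with the functor $F$ one has to supply an isomorphism $\sigma\colon F\Sigma\to\Sigma F$, and whether distinguished triangles are preserved depends on this choice. An enhancement of triangulated categories should explain where $\sigma$ comes from.

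For derivators this was done by Groth \cite[\S10]{Gro16}. The values of a strong stable derivator carry canonical triangulations \cite{Fra96,Mal07,Gro13}. An exact morphism $F\colon\D\to\E$ comes with a comparison isomorphism $\psi\colon\Sigma F\to F\Sigma$, and Groth's theorem says that $\psi^{-1}$ makes every $F_A\colon\D(A)\to\E(A)$ an exact functor. These exact structures are compatible with composition and with all natural transformations. It follows that strong stable derivators lift to the $2$-category of triangulated categories, and that canonical triangulations are unique up to a preferred exact isomorphism.

In this paper we deduce all of these statements from one adjunction. Let $Sx$ be the cocartesian square which defines the suspension of an object $x$. For \emph{every} cocartesian square $X$ there is a natural bijection
\[
\hom(X,Sx)\cong\hom(X_{0,0},x).
\]
Evaluating the unit at the final vertex gives a morphism $\partial_X\colon X_{1,1}\to\Sigma X_{0,0}$, and the third morphism of each standard triangle is of this form. Since $\partial$ comes from a unit, there is exactly one transformation $\sigma\colon F\Sigma\to\Sigma F$ which carries $F\partial_X$ to $\partial_{FX}$. Its existence says that $F$ preserves triangles, and its uniqueness gives the coherence statements.

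The proof in \cite{Gro16}, which completes a sketch in \cite[Prop.~4.18]{Gro13}, starts instead from $\psi$. This is a zigzag of two mates, one for a right and one for a left Kan extension, and each compatibility is followed through the zigzag. Here the zigzag occurs only in the short verification that $\sigma=\psi^{-1}$. We need no calculus of homotopy exact squares or of pasted mates. We also need no study of coproduct preserving morphisms, since additivity follows from the preservation of triangles. The results of \cite{Gro16} on general Kan extensions, and its remark on higher triangulations, are not our subject.

Several of the ideas we use are older. Natural connecting morphisms organize Schwede's treatment of the analogous problem for cofibration categories \cite[Appendix~A]{Sch13}. Keller \cite{Kel91} showed for towers that compatibility with connecting morphisms is automatic, and Porta \cite{Por15} proves a version for derivators by means of recollements. Boundary maps for arbitrary cocartesian squares occur in the Mayer--Vietoris triangles of \cite{GPS14}. Universal connecting morphisms go back to the theory of satellites \cite[Ch.~III]{CE56}. In the language of Janelidze \cite{Jan76}, Proposition~\ref{prop:universal} says that $K\Sigma$ is the right satellite of $K$ relative to cocartesian squares, and its proof is the standard one relating adjoints to Kan extensions \cite[\S X.7]{Mac98}. The additivity argument is also standard \cite{Stacks}. Our contribution is to base the canonicity theorem on the adjunction displayed above.

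In \S\ref{sec:squares} we express exactness of morphisms in terms of squares. In \S\ref{sec:connecting} we construct $\partial$ and $\sigma$, and in \S\ref{sec:triang} we apply them to canonical triangulations. The main results are Theorems~\ref{thm:exact} and~\ref{thm:lift}. No result of \cite{Gro16} is assumed.

\medskip
\textbf{Prerequisites.} Derivators are strict $2$-functors $\Cat\op\to\CAT$ satisfying the axioms (Der1)--(Der4) of \cite[\S2]{GPS14}. In particular, (Der2) says that isomorphisms are detected pointwise, and (Der4) is the pointwise formula for Kan extensions. We write $\one$ for the terminal category and $\D^A=\D(A\times-)$ for shifted derivators, which are strong and stable if $\D$ is. Besides the existence of canonical triangulations, recalled in \S\ref{sec:triang}, the main results use the following basic facts.
\begin{itemize}
\item[(K1)] Kan extension functors along a fully faithful functor are fully faithful \cite[Prop.~1.20]{Gro13}.
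\item[(K2)] A right Kan extension along a sieve has terminal values outside the sieve \cite[Prop.~1.23]{Gro13}.
\item[(K3)] A square in $\D^A$ is cocartesian if and only if its value at each $a\in A$ is a cocartesian square in $\D$ \cite[Cor.~2.6]{Gro13}.
\end{itemize}

\section{Preservation of cocartesian squares}\label{sec:squares}

Exact morphisms are defined by the invertibility of certain mates. In this section we fix notation and translate the definition into a condition on squares. The results are known (see \cite[\S\S2, 3, 9]{Gro16}), and we prove directly the cases we need.

A \textbf{morphism} $F\colon\D\to\E$ consists of functors $F_A\colon\D(A)\to\E(A)$ and isomorphisms $\gamma_u\colon u^*F_B\to F_Au^*$ for $u\colon A\to B$, such that
\begin{equation}\label{eq:pseudo}
\gamma_{\id}=\id,\qquad
\gamma_{vu}=\gamma_uv^*\circ u^*\gamma_v,\qquad
F\kappa^*\circ\gamma_u=\gamma_{u'}\circ\kappa^*F
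\end{equation}
for all $v\colon B\to C$ and $\kappa\colon u\to u'$. A composite $GF$ has $\gamma_u^{GF}=G\gamma^F_u\circ\gamma^G_uF$. A \textbf{natural transformation} $\alpha\colon F\to F'$ consists of transformations $\alpha_A\colon F_A\to F'_A$ with
\begin{equation}\label{eq:modif}
\gamma^{F'}_u\circ u^*\alpha=\alpha u^*\circ\gamma^F_u.
\end{equation}
We omit subscripts which are determined by the context.

Let $\eta,\varepsilon$ be the unit and counit of $u_!\dashv u^*$, and let $\eta',\varepsilon'$ be those of $u^*\dashv u_*$. The \textbf{mates} $\lambda\colon u_!F\to Fu_!$ and $\rho\colon Fu_*\to u_*F$ are defined by
\begin{equation}\label{eq:mates}
\gamma_u\circ u^*\lambda\circ\eta=F\eta
\qquad\text{and}\qquad
\varepsilon'\circ u^*\rho=F\varepsilon'\circ\gamma_u.
\end{equation}

Let $\square=[1]\times[1]$, and let $j\colon\spn\to\square$ be the inclusion of the full subcategory which omits $(1,1)$. We write $\pi\colon\spn\to\one$ for the projection and $i\colon\one\to\spn$ for the object $(0,0)$. We abbreviate
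\[
s=(0,0)^*=i^*j^*,\qquad t=(1,1)^*,\qquad \gamma_s=\gamma_{(0,0)},\qquad\gamma_t=\gamma_{(1,1)}.
\]
A square $X\in\D(\square)$ is \textbf{cocartesian} if it lies in the essential image of $j_!$. By (K1) the unit of $j_!\dashv j^*$ is invertible, and $X$ is cocartesian exactly when $\varepsilon_X\colon j_!j^*X\to X$ is invertible. Cartesian squares are defined dually. A derivator is \textbf{pointed} if $\D(\one)$ has a zero object, and \textbf{stable} if in addition the two classes of squares agree.

\begin{defn}
A morphism \textbf{preserves pushouts} if the mate $\lambda\colon\pi_!F\to F\pi_!$ is invertible. It is \textbf{right exact} if, in addition, the mate $\lambda$ for $\emptyset\to\one$ is invertible, that is, if $F_\one$ preserves initial objects. \textbf{Left exact} morphisms are defined dually, and \textbf{exact} morphisms are those with both properties.
\end{defn}

\begin{lem}\label{lem:pushouts}
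A morphism of derivators preserves pushouts if and only if it sends cocartesian squares to cocartesian squares.
\end{lem}
\begin{proof}
Let $\kappa\colon j\to(1,1)\circ\pi$ be the unique transformation. For a square $X$, let $c_X\colon\pi_!j^*X\to tX$ be adjoint to $\kappa^*_X\colon j^*X\to\pi^*tX$. Naturality of $c$ and a triangle identity give
\[
c_X=t\varepsilon_X\circ\bigl(c_{j_!j^*X}\circ\pi_!\eta_{j^*X}\bigr).
\]
The factor in parentheses is the isomorphism of (Der4) for $j$ at $(1,1)$. Since $j^*\varepsilon_X$ is always invertible, (Der2) shows that $X$ is cocartesian if and only if $c_X$ is invertible.

For any morphism $F$ we have
\[
Fc_X\circ\lambda_{j^*X}\circ\pi_!\gamma_j=\gamma_t\circ c_{FX}.
\]
Indeed, by \eqref{eq:mates} the two sides are adjoint to $\gamma_\pi^{-1}\circ F\kappa^*_X\circ\gamma_j$ and $\pi^*\gamma_t\circ\kappa^*_{FX}$, and these agree by \eqref{eq:pseudo}. Hence, for cocartesian $X$, the square $FX$ is cocartesian if and only if $\lambda_{j^*X}$ is invertible. Every $Y\in\D(\spn)$ is isomorphic to such a $j^*X$, namely for $X=j_!Y$.
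\end{proof}

\begin{cor}\label{cor:exact}
Let $F\colon\D\to\E$ be a morphism of stable derivators.
\begin{enumerate}
\item Right exactness, left exactness, and exactness of $F$ are each equivalent to the preservation of zero objects and cocartesian squares.
\item If $F$ is exact, then so is $F^A\colon\D^A\to\E^A$ for every $A\in\Cat$.
\item The restriction morphism $u^*\colon\D^B\to\D^A$ is exact for every $u\colon A\to B$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:pushouts}, its dual, and stability. In a shifted derivator, zero objects and cocartesian squares are detected by the evaluations $a^*$, by (Der2) and (K3). Thus (ii) and (iii) follow from $a^*F^A\cong Fa^*$ and $a^*u^*=u(a)^*$.
\end{proof}

\section{The universal connecting morphism}\label{sec:connecting}

In this section derivators are pointed and come with chosen adjunctions $j_!\dashv j^*$ and $i^*\dashv i_*$. Morphisms need not respect these choices. The \textbf{suspension} is the functor $\Sigma=tj_!i_*\colon\D(\one)\to\D(\one)$. We regard $s$ and $t$ as functors on the full subcategory $\D(\square)\coc\subseteq\D(\square)$ of all cocartesian squares.

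\begin{con}\label{con:connecting}
The adjunction $j_!\dashv j^*$ restricts to an adjoint equivalence between $\D(\spn)$ and $\D(\square)\coc$. On these categories $j_!$ is therefore also \emph{right} adjoint to $j^*$, with unit $\varepsilon^{-1}$ and counit $\eta^{-1}$. Composing with $i^*\dashv i_*$, we see that $s\colon\D(\square)\coc\to\D(\one)$ has the right adjoint $S=j_!i_*$. The unit and counit are
\[
n_X\colon X\xrightarrow{\varepsilon^{-1}}j_!j^*X\xrightarrow{j_!\eta'}SsX,
\qquad
e_x\colon sSx\xrightarrow{i^*\eta^{-1}}i^*i_*x\xrightarrow{\varepsilon'}x.
\]
As $\Sigma=tS$, we can define the \textbf{connecting morphism} of a cocartesian square $X$ by
\[
\partial_X=tn_X\colon tX\to\Sigma sX.
\]
It is natural in $X$, and a triangle identity gives
\begin{equation}\label{eq:triangle-id}
\Sigma e_x\circ\partial_{Sx}=\id_{\Sigma x}.
\end{equation}
\end{con}

\begin{prop}\label{prop:universal}
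Let $K,H\colon\D(\one)\to\mathcal{C}$ be functors to any category, and let $\tau\colon Kt\to Hs$ be a natural transformation of functors on $\D(\square)\coc$. There is a unique natural transformation $\sigma\colon K\Sigma\to H$ with $\sigma_{sX}\circ K\partial_X=\tau_X$ for all $X$. It is given by $\sigma_x=He_x\circ\tau_{Sx}$.
\end{prop}
\begin{proof}
The formula defines a solution, since
\[
He_{sX}\circ\tau_{SsX}\circ Ktn_X=H(e_{sX}\circ sn_X)\circ\tau_X=\tau_X.
\]
Conversely, by \eqref{eq:triangle-id} every solution satisfies
\[
\sigma_x=\sigma_x\circ K\Sigma e_x\circ K\partial_{Sx}=He_x\circ\sigma_{sSx}\circ K\partial_{Sx}=He_x\circ\tau_{Sx}.\qedhere
\]
\end{proof}

\begin{con}\label{con:sigma}
Let $F\colon\D\to\E$ be right exact. By Lemma~\ref{lem:pushouts}, $\partial_{FX}$ is defined for every cocartesian square $X$. Proposition~\ref{prop:universal}, with $K=F$ and $H=\Sigma F$, yields a unique natural transformation $\sigma^F\colon F\Sigma\to\Sigma F$ such that
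\begin{equation}\label{eq:sigma}
\vcenter{\xymatrix{
tFX\ar[rr]^-{\partial_{FX}}\ar[d]_-{\gamma_t}^-\cong&&\Sigma sFX\ar[d]^-{\Sigma\gamma_s}_-\cong\\
FtX\ar[r]_-{F\partial_X}&F\Sigma sX\ar[r]_-{\sigma^F}&\Sigma FsX
}}
\end{equation}
commutes for all cocartesian squares $X$.
\end{con}

\begin{prop}\label{prop:coherence}
Let $F,F'\colon\D\to\E$ and $G\colon\E\to\E'$ be right exact morphisms, and let $\alpha\colon F\to F'$ be a natural transformation. Then
\[
\sigma^{\id}=\id,\qquad
\sigma^{GF}=\sigma^GF\circ G\sigma^F,\qquad
\Sigma\alpha\circ\sigma^F=\sigma^{F'}\circ\alpha\Sigma.
\]
\end{prop}
\begin{proof}
Each equation follows from the uniqueness in Proposition~\ref{prop:universal}. The identity makes \eqref{eq:sigma} commute for the identity morphism. The transformation $\sigma^GF\circ G\sigma^F$ does so for $GF$, because
\begin{align*}
\sigma^G\circ G(\sigma^F\circ F\partial_X\circ\gamma_t^F)\circ\gamma_t^G
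&=\sigma^G\circ G\Sigma\gamma_s^F\circ G\partial_{FX}\circ\gamma_t^G\\
&=\Sigma G\gamma_s^F\circ\sigma^G\circ G\partial_{FX}\circ\gamma_t^G\\
&=\Sigma(G\gamma_s^F\circ\gamma_s^G)\circ\partial_{GFX}.
\end{align*}
For the last equation, evaluate both sides at $sX$ and precompose with $F\partial_X\circ\gamma^F_t$. By \eqref{eq:modif}, \eqref{eq:sigma}, and naturality of $\alpha_\one$, the results are
\[
\Sigma\gamma_s^{F'}\circ\Sigma s\alpha_X\circ\partial_{FX}
\qquad\text{and}\qquad
\Sigma\gamma_s^{F'}\circ\partial_{F'X}\circ t\alpha_X.
\]
They agree by naturality of $\partial$ along $\alpha_X\colon FX\to F'X$.
\end{proof}

We finish this section by identifying $\sigma^F$ with the canonical exact structure of \cite[\S\S8, 10]{Gro16}. The latter is defined as the inverse of the composite
\[
\psi\colon\Sigma F=tj_!i_*F\xrightarrow{(tj_!\rho)^{-1}}tj_!Fi_*\xrightarrow{t\lambda}tFj_!i_*\xrightarrow{\gamma_t}F\Sigma,
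\]
where $\rho$ is the mate for $i$ and $\lambda$ is the mate for $j$.

\begin{prop}\label{prop:psi}
For right exact $F$ these two mates are invertible, and $\sigma^F=\psi^{-1}$.
\end{prop}
\begin{proof}
By \eqref{eq:mates} and (K1), both $i^*\rho$ and $j^*\lambda$ are invertible. At the other two objects of $\spn$, the source and target of $\rho$ vanish by (K2), so $\rho$ is invertible. The source and target of $\lambda$ are cocartesian, so $\lambda$ is invertible.

Fix $x\in\D(\one)$ and put $Y=Fi_*x$. We claim that the morphisms $\lambda\colon j_!Y\to FSx$ and $j_!\rho\colon j_!Y\to SFx$ agree at the initial vertex, in the sense that
\begin{equation}\label{eq:vertex}
Fe_x\circ\gamma_s\circ s\lambda=e_{Fx}\circ sj_!\rho.
\end{equation}
Precompose with the isomorphism $i^*\eta_Y$, and recall that $e\circ i^*\eta=\varepsilon'$. By \eqref{eq:pseudo} and \eqref{eq:mates} the left side becomes $Fe_x\circ\gamma_i\circ i^*F\eta=F\varepsilon'\circ\gamma_i$. By naturality of $\eta$ the right side becomes $\varepsilon'\circ i^*\rho$. These agree by \eqref{eq:mates}, which proves the claim.

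Now the formula in Proposition~\ref{prop:universal}, then naturality of $\partial$ together with \eqref{eq:vertex}, and finally \eqref{eq:triangle-id} give
\[
\sigma^F_x\circ\gamma_t\circ t\lambda
=\Sigma(Fe_x\circ\gamma_s)\circ\partial_{FSx}\circ t\lambda
=\Sigma e_{Fx}\circ\partial_{SFx}\circ tj_!\rho
=tj_!\rho.
\]
Thus $\sigma^F\circ\psi=\id$.
\end{proof}

\section{The functoriality of canonical triangulations}\label{sec:triang}

We now recall the canonical triangulations, observe that their connecting morphisms are instances of $\partial$, and deduce the main results.

Let $\D$ be strong and stable. For $0\le k<l\le2$, let $\iota_{kl}\colon\square\to[2]\times[1]$ be given by $(0,b)\mapsto(k,b)$ and $(1,b)\mapsto(l,b)$. A \textbf{cofiber sequence} is a diagram $Q\in\D([2]\times[1])$ which vanishes at $(2,0)$ and $(0,1)$ and whose three squares $\iota_{kl}^*Q$ are cocartesian. For the outer square $Z=\iota_{02}^*Q$, the unit $\eta'\colon j^*Z\to i_*sZ$ is invertible by (K1) and (K2). This gives an isomorphism
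\[
\varphi=t\bigl(\varepsilon_Z\circ(j_!\eta')^{-1}\bigr)\colon\Sigma Q_{0,0}\to Q_{2,1}.
\]
The \textbf{standard triangle} of $Q$ is $Q_{0,0}\to Q_{1,0}\to Q_{1,1}\to\Sigma Q_{0,0}$. Its first two morphisms are structure maps of $Q$, and its third is the structure map $Q_{1,1}\to Q_{2,1}$ followed by $\varphi^{-1}$. By \cite[\S4.2, Thm.~4.16]{Gro13}, the triangles isomorphic to standard ones make $\D(\one)$ a triangulated category. The \textbf{canonical triangulation} of $\D(A)$ is obtained by applying this to $\D^A$, with any choice of the adjunctions $j_!\dashv j^*$ and $i^*\dashv i_*$.

To an arbitrary cocartesian square $X$ we assign, functorially, the sequence
\[
T(X)=\bigl(X_{0,0}\longrightarrow X_{1,0}\longrightarrow X_{1,1}\xrightarrow{\ \partial_X\ }\Sigma X_{0,0}\bigr).
\]

\begin{lem}\label{lem:standard}
The standard triangle of a cofiber sequence $Q$ is $T(\iota_{01}^*Q)$.
\end{lem}
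\begin{proof}
By definition $\varphi^{-1}=tn_Z=\partial_Z$. The inequality $\iota_{01}\le\iota_{02}$ induces a morphism $m\colon\iota_{01}^*Q\to Z$ such that $sm$ is the identity and $tm$ is the structure map $Q_{1,1}\to Q_{2,1}$. Naturality of $\partial$ gives $\partial_{\iota_{01}^*Q}=\varphi^{-1}\circ tm$.
\end{proof}

\begin{defn}
An \textbf{exact functor} of triangulated categories is an additive functor $F$ with a natural isomorphism $\sigma\colon F\Sigma\to\Sigma F$, such that the image $(Ff,Fg,\sigma\circ Fh)$ of each distinguished triangle $(f,g,h)$ is distinguished. A transformation $\alpha\colon(F,\sigma)\to(F',\sigma')$ is \textbf{exact} if $\Sigma\alpha\circ\sigma=\sigma'\circ\alpha\Sigma$. With the composition $(G,\sigma')\circ(F,\sigma)=(GF,\sigma'F\circ G\sigma)$, these form the $2$-category $\Tria$.
\end{defn}

\begin{thm}\label{thm:exact}
Let $F\colon\D\to\E$ be an exact morphism of strong stable derivators and let $A\in\Cat$. Give $\D(A)$ and $\E(A)$ canonical triangulations.
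\begin{enumerate}
\item The isomorphism $\sigma^{F^A}=\psi^{-1}$ makes $F_A\colon\D(A)\to\E(A)$ an exact functor.
\item These exact structures are compatible with identities and composition.
\item For every natural transformation $\alpha\colon F\to F'$ of exact morphisms, $\alpha_A$ is exact.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary~\ref{cor:exact} we may replace $F$ by $F^A$ and assume $A=\one$. Proposition~\ref{prop:coherence} gives (ii) and (iii), and Proposition~\ref{prop:psi} shows that $\sigma^F$ is the isomorphism $\psi^{-1}$.

Let $X$ be a cocartesian square. The isomorphisms $\gamma$ at its vertices identify $T(FX)$ with the image of $T(X)$ under $(F,\sigma^F)$. This holds for the first two morphisms by \eqref{eq:pseudo} and for the third by \eqref{eq:sigma}. If $Q$ is a cofiber sequence, then so is $FQ$, since $F$ preserves zero objects and cocartesian squares and commutes with restrictions up to isomorphism. By Lemma~\ref{lem:standard}, the image of the standard triangle of $Q$ is isomorphic to
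\[
T(F\iota_{01}^*Q)\cong T(\iota_{01}^*FQ),
\]
which is the standard triangle of $FQ$. Thus distinguished triangles are preserved.

It remains to see that $F$ is additive. It preserves zero objects, and hence zero morphisms. Let $a\colon x\to x\oplus y$ and $b\colon y\to x\oplus y$ be the inclusions. The rows of the commutative diagram
\[
\xymatrix{
Fx\ar[r]\ar@{=}[d]&Fx\oplus Fy\ar[r]\ar[d]^-{(Fa,Fb)}&Fy\ar[r]^-0\ar@{=}[d]&\Sigma Fx\ar@{=}[d]\\
Fx\ar[r]_-{Fa}&F(x\oplus y)\ar[r]&Fy\ar[r]_-0&\Sigma Fx
}
\]
are a split triangle and the image of one, so both are distinguished. By the five lemma for triangles, $(Fa,Fb)$ is invertible. Hence $F$ preserves finite direct sums and is additive.
\end{proof}

\begin{cor}\label{cor:unique}
Let $\D$ be strong and stable. For any two canonical triangulations of $\D(A)$, the identity functor has a preferred structure of an exact isomorphism from the first to the second. These isomorphisms are closed under composition.
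\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:exact}(i) to $\id\colon\D\to\D$, using one choice of adjunctions in the source and the other in the target. By part (ii) the resulting exact functors are closed under composition, and exchanging the two choices gives the inverse.
\end{proof}

\begin{cor}
Let $\D$ be strong and stable and let $u\colon A\to B$ be a functor in $\Cat$. The functors $u^*$, $u_!$, and $u_*$ between $\D(A)$ and $\D(B)$ are canonically exact.
\end{cor}
\begin{proof}
These functors underlie adjoint morphisms $u_!\dashv u^*\dashv u_*$ between $\D^A$ and $\D^B$ \cite[\S2]{Gro13}. Left adjoint morphisms preserve left Kan extensions, and dually \cite[Prop.~2.9]{Gro13}. So all three are exact by Corollary~\ref{cor:exact}(i), and Theorem~\ref{thm:exact} applies.
\end{proof}

\begin{thm}\label{thm:lift}
Any choice of canonical triangulations on the values of a strong stable derivator $\D$ lifts it to a $2$-functor $\Cat\op\to\Tria$. Exact morphisms lift to pseudo-natural transformations of these $2$-functors, and natural transformations lift to modifications. These assignments preserve identities and all compositions.
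\end{thm}
\begin{proof}
Shifting $A\mapsto\D^A$ is a strict $2$-functor from $\Cat\op$ to strong stable derivators, exact morphisms, and natural transformations, by Corollary~\ref{cor:exact}(iii). Theorem~\ref{thm:exact} says that evaluation at $\one$ is a strict $2$-functor from there to $\Tria$, once each derivator is equipped with a choice of adjunctions. The composite is the required lift.

Let $F\colon\D\to\E$ be exact and let $u\colon A\to B$. The isomorphisms $\gamma_{u\times\id_C}$ form a natural transformation $u^*F^B\to F^Au^*$ of exact morphisms. Indeed, for $v\colon C\to C'$ both sides of \eqref{eq:modif} equal $\gamma_{u\times v}$ by \eqref{eq:pseudo}. Hence $\gamma_u$ is an exact transformation between the composite exact functors $u^*F_B$ and $F_Au^*$, by Theorem~\ref{thm:exact}(ii) and (iii). The components of natural transformations $F\to F'$ are exact by part (iii). The axioms for pseudo-natural transformations and modifications are equations between $2$-cells, so they hold in $\Tria$ because they hold in $\CAT$. Compatibility with identities and compositions follows from part (ii).
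\end{proof}

\end{document}
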